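\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{assumption}{(A)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}[1]{\textbf{(A)}\ref{#1}}

\title{\large\bf An elementary proof of the coincidence of $L^p$-Kato classes under heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwae and Mori showed that, for a symmetric Markov process with two-sided heat kernel estimates, the $L^p$-Kato and $L^p$-Dynkin classes defined by the heat kernel agree with those defined by the Green kernel. We give a short, self-contained proof of this theorem in its full generality. It uses the Chapman--Kolmogorov identity once, and otherwise only Fubini's theorem and a change of variables. Additive functionals, stopping times and resolvents are not needed, and both classes are treated at once for all $p\geq1$. The life time condition in the original statement turns out to be redundant.
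\end{abstract}

{\it Keywords}: $L^p$-Kato class measure, $L^p$-Dynkin class measure, heat kernel, Green kernel, Markov process, Ahlfors regularity

{\it Mathematics Subject Classification (2020)}: Primary 60J45; Secondary 35K08, 31E05.

\section{Introduction}\label{sec:intro}

Fix $p\in[1,+\infty[$. The \emph{$L^p$-Kato class} $K_n^{\,p}$ on $\R^n$, $n\geq3$, consists of the Borel measures $\mu$ with
\[
\lim_{r\to0}\sup_{x\in\R^n}\int_{|x-y|<r}\bigl(|x-y|^{2-n}\bigr)^p\mu(\d y)=0.
\]
For $n=2$ one replaces $|x-y|^{2-n}$ by $\log|x-y|^{-1}$, and for $n=1$ one asks only that $\sup_x\mu([x-1,x+1])<+\infty$. The case $p=1$ goes back to Kato's work \cite{Kato} on Schr\"odinger operators. The link with Brownian motion is due to Aizenman and Simon for $p=1$ and to Mori for $p>1$:

\begin{thm}[{\cite{AS}, \cite[Example~2.4]{Mori}}]\label{thm:AS}
Assume $n-p(n-2)>0$, and let $p_t(x,y)$ be the transition density of Brownian motion on $\R^n$. A measure $\mu$ belongs to $K_n^{\,p}$ exactly when
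\[
\lim_{t\to0}\sup_{x\in\R^n}\int_{\R^n}\left(\int_0^tp_s(x,y)\,\d s\right)^p\mu(\d y)=0.
\]
\end{thm}

Both conditions make sense for a symmetric Markov process on a metric measure space whose heat kernel has two-sided estimates with exponents $\nu,\beta$. They define the classes $K_{\nu,\beta}^{\,p}$ and $S_K^{\,p}$. Asking for a finite limit instead of a zero limit gives the Dynkin classes $D_{\nu,\beta}^{\,p}$ and $S_D^{\,p}$. The definitions and the assumptions of the next theorem are recalled in Section~\ref{sec:pre}.

\begin{thm}[{Kuwae--Mori \cite[Theorem~3.1]{KM}}]\label{thm:KM}
Under \A{A1}, \A{A2} and \A{A3}, one has $S_K^{\,p}=K_{\nu,\beta}^{\,p}$ and $S_D^{\,p}=D_{\nu,\beta}^{\,p}$.
\end{thm}

The difficulty is that $K_{\nu,\beta}^{\,p}$ and $D_{\nu,\beta}^{\,p}$ are defined by integrals over small balls, whereas $S_K^{\,p}$ and $S_D^{\,p}$ involve the whole space. In \cite{KM} the integral outside a small ball is controlled through the case $p=1$. For the Kato class, that case is a theorem of Kuwae and Takahashi \cite[Theorem~3.2]{KT}. Its proof shows that $\mu$ is smooth in the strict sense, takes the associated additive functional, and sums its increments along successive exit times from balls. For the Dynkin class, \cite{KM} indicates how to adapt this argument. The integral inside the ball is handled by a further criterion \cite[Theorem~4.1]{KM}, which is proved by resolvent estimates.

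Our aim is to replace all of this by a direct estimate. If the $\mu$-measures of the balls of one radius are bounded, then $\mu$ grows no faster than the reference measure. The upper heat kernel bound can therefore be integrated against $\mu$, and the integral outside a small ball is $O(t^p)$ (Lemma~\ref{lem:far}). The comparison of the two measures needs a lower bound for the volume of balls, which we read off from the Chapman--Kolmogorov identity on the diagonal (Lemma~\ref{lem:vol}). No result of \cite{KM} or \cite{KT} is used, and neither is \A{A1}.

The individual devices are familiar. Separating the near and far parts is the classical way to treat $\R^n$; see \cite{AS} and \cite[Chapter~3]{CZ}. Our inequality \eqref{eq:average} is an integrated form of the usual packing argument, which appears for instance in Mc~Court's recent study of Kato classes on Lie groups \cite[Lemma~2.3]{Mc}. Volume bounds were deduced from two-sided heat kernel estimates by Grigor'yan, Hu and Lau \cite{GHL} under stochastic completeness, and in \cite[Corollary~4.1]{KT} under \A{A1}. The change of variables in Lemma~\ref{lem:near} is the one behind \cite[Lemmas~4.1 and 4.3]{KT}.

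Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:main} contains the full statement of Theorem~\ref{thm:KM}, followed by the criterion of \cite{KM} for Ahlfors regular measures, which comes out of the same lemmas. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:ex} gives an example.

\section{Preliminary}\label{sec:pre}

We work in the setting of \cite[Section~2]{KM}. Thus $(E,d)$ is a locally compact separable metric space with open balls $B_r(x)$, and $\m$ is a Radon measure with full support. The Hunt process ${\bf X}=(\Omega,X_t,\zeta,{\bf P}_x)$, with life time $\zeta$, is associated with a regular symmetric Dirichlet form on $L^2(E;\m)$. It has a jointly measurable transition density $p_t(x,y)\geq0$ such that, for all $x,y\in E$ and $s,t>0$,
\begin{equation}\label{eq:CK}
p_{s+t}(x,y)=\int_Ep_s(x,z)p_t(z,y)\,\m(\d z),
\qquad
\int_Ep_t(x,z)\,\m(\d z)\leq1.
\end{equation}

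Fix $\nu,\beta\in\,]0,+\infty[$, $t_0\in\,]0,+\infty]$ and a positive increasing function $V$ on $]0,+\infty[$. Monotonicity is always meant in the wide sense, and $\lor$, $\land$ denote maximum and minimum. The hypotheses of \cite{KM} are the following.

\begin{assumption}[Life time condition]\label{A1}
$\lim_{t\to0}\sup_{x\in E}{\bf P}_x(\zeta\leq t)<1$.
\end{assumption}

\begin{assumption}[Bishop type inequality]\label{A2}
$\m(B_r(x))\leq V(r)$ for all $x\in E$ and $r>0$, and the function $V(r)/r^{\nu}$ is increasing or bounded.
\end{assumption}

\begin{assumption}[Heat kernel estimates]\label{A3}
There are decreasing functions $\Phi_1,\Phi_2:[0,+\infty[\,\to\,]0,+\infty[$ such that
\begin{equation}\label{eq:H}
\int_1^{\infty}\bigl(V(u)\lor u^{\nu}\bigr)\Phi_2(u)\frac{\d u}{u}<+\infty
\end{equation}
and, for all $x,y\in E$ and $t\in\,]0,t_0[$,
\begin{equation}\label{eq:HK}
t^{-\nu/\beta}\,\Phi_1\!\left(\frac{d(x,y)}{t^{1/\beta}}\right)
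\leq p_t(x,y)\leq
t^{-\nu/\beta}\,\Phi_2\!\left(\frac{d(x,y)}{t^{1/\beta}}\right).
\end{equation}
\end{assumption}

Let $p\in[1,+\infty[$ and let $\mu$ be a positive Borel measure on $E$.

\begin{defn}[The classes $S_K^{\,p}$ and $S_D^{\,p}$]
For $t>0$ put
\[
g_t(x,y):=\int_0^tp_s(x,y)\,\d s,
\qquad
N_\mu(t):=\sup_{x\in E}\int_Eg_t(x,y)^p\,\mu(\d y).
\]
Since $N_\mu$ is increasing, $N_\mu(0+)$ exists in $[0,+\infty]$. We write $\mu\in S_K^{\,p}$ if $\mu$ is Radon and $N_\mu(0+)=0$. We write $\mu\in S_D^{\,p}$ if $\mu$ is Radon and $N_\mu(t)<+\infty$ for some $t>0$, that is, $N_\mu(0+)<+\infty$.
\end{defn}

\begin{defn}[The classes $K_{\nu,\beta}^{\,p}$ and $D_{\nu,\beta}^{\,p}$]
Suppose first that $\nu\geq\beta$. For $\rho\in\,]0,1[$ put $G(\rho):=\rho^{\beta-\nu}$ if $\nu>\beta$ and $G(\rho):=\log\rho^{-1}$ if $\nu=\beta$. Put also $G(0):=+\infty$, $G(x,y):=G(d(x,y))$ and
\[
L_\mu(r):=\sup_{x\in E}\int_{B_r(x)}G(x,y)^p\,\mu(\d y),\qquad r\in\,]0,1[.
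\]
We write $\mu\in K_{\nu,\beta}^{\,p}$ if $L_\mu(0+)=0$. We write $\mu\in D_{\nu,\beta}^{\,p}$ if $L_\mu(r)<+\infty$ for some $r$, that is, $L_\mu(0+)<+\infty$.

For $\nu<\beta$, both classes are defined by the condition $\sup_{x\in E}\mu(\{y\mid d(x,y)\leq1\})<+\infty$.
\end{defn}

The superscript is dropped when $p=1$.

\section{Main theorems}\label{sec:main}

The first theorem contains every assertion of \cite[Theorem~3.1]{KM}, without the hypothesis \A{A1}.

\begin{thm}\label{thm:main}
Assume \A{A2} and \A{A3}. For every $p\in[1,+\infty[$,
\[
S_K^{\,p}=K_{\nu,\beta}^{\,p}\qquad\text{and}\qquad S_D^{\,p}=D_{\nu,\beta}^{\,p}.
\]
Every $\mu\in D_{\nu,\beta}^{\,p}$, and hence every $\mu\in K_{\nu,\beta}^{\,p}$, satisfies
\begin{equation}\label{eq:U}
\sup_{x\in E}\mu(B_R(x))<+\infty\qquad\text{for all }R>0.
\end{equation}
If $\nu<\beta$, each of the four classes consists exactly of the measures satisfying \eqref{eq:U}. In particular, $S_D^{\,p}=K_{\nu,\beta}^{\,p}=S_D=K_{\nu,\beta}$ in this case.
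\end{thm}

The next two statements contain \cite[Theorem~3.2 and Corollary~3.3]{KM}. They play no part in the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:Ahlfors}
Assume \A{A2} and \A{A3}. Let $\mu$ be a Radon measure, $p\in[1,+\infty[$, $\eta\in\,]0,\nu]$ and $r_0,C_1,C_2>0$.
\begin{enumerate}
\item[\rm(1)] If $\sup_{x\in E}\mu(B_r(x))\leq C_2r^{\eta}$ for all $r\in\,]0,r_0]$, and $\eta>p(\nu-\beta)$, then $\mu\in K_{\nu,\beta}^{\,p}$.
\item[\rm(2)] If some $x_0\in E$ satisfies $\mu(B_r(x_0))\geq C_1r^{\eta}$ for all $r\in\,]0,r_0]$, and $\mu\in D_{\nu,\beta}^{\,p}$, then $\eta>p(\nu-\beta)$.
\end{enumerate}
Hence, when both bounds on $\mu$ hold, the conditions $\mu\in K_{\nu,\beta}^{\,p}$, $\mu\in D_{\nu,\beta}^{\,p}$ and $\eta>p(\nu-\beta)$ are equivalent.
\end{thm}

\begin{cor}\label{cor:m}
Assume \A{A2} and \A{A3}. Each of the conditions $\m\in K_{\nu,\beta}^{\,p}=S_K^{\,p}$ and $\m\in D_{\nu,\beta}^{\,p}=S_D^{\,p}$ is equivalent to $\nu>p(\nu-\beta)$.
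\end{cor}

\section{Proofs of theorems and corollary}\label{sec:proof}

Replacing $\Phi_1$ by $\Phi_1\land\Phi_2$, we may suppose that $\Phi_1\leq\Phi_2$. If $V(r)/r^{\nu}$ is bounded by a constant $c$, we may replace $V(r)$ by $cr^{\nu}$ without affecting \A{A2} or \A{A3}. So in both cases of \A{A2} we may suppose that
\begin{equation}\label{eq:V}
V(\lambda u)\leq\lambda^{\nu}V(u)\qquad(0<\lambda\leq1,\ u>0).
\end{equation}
Since $\Phi_2$ decreases, $u^{\nu}\Phi_2(u)\leq C_0:=\nu\int_0^{\infty}w^{\nu-1}\Phi_2(w)\,\d w$, and $C_0$ is finite by \eqref{eq:H}. Thus \eqref{eq:HK} gives
\begin{equation}\label{eq:crude}
p_t(x,y)\leq\bigl(\Phi_2(0)\,t^{-\nu/\beta}\bigr)\land\bigl(C_0\,d(x,y)^{-\nu}\bigr)\qquad(0<t<t_0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We need three lemmas: one on the volume of balls, one on $g_t$ away from the diagonal, and one on $g_t$ near the diagonal.

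\begin{lem}\label{lem:vol}
Under \A{A3}, there are $c_1,r_1>0$ such that $\m(B_r(x))\geq c_1r^{\nu}$ for all $x\in E$ and $r\in\,]0,r_1]$.
\end{lem}

\begin{proof}
Define $\kappa>0$ by $(2\kappa)^{-\nu/\beta}\Phi_1(0)=2C_0$, and choose $r_1$ with $2\kappa r_1^{\beta}<t_0$. Let $r\leq r_1$ and $t:=\kappa r^{\beta}$. We apply \eqref{eq:CK}, using the first bound in \eqref{eq:crude} on $B_r(x)$ and the second on its complement:
\[
2C_0r^{-\nu}\leq p_{2t}(x,x)=\int_Ep_t(x,z)p_t(z,x)\,\m(\d z)
\leq\Phi_2(0)^2\,t^{-2\nu/\beta}\,\m(B_r(x))+C_0r^{-\nu}.
\]
This is the claim with $c_1:=C_0\kappa^{2\nu/\beta}\Phi_2(0)^{-2}$.
\end{proof}

\begin{lem}\label{lem:far}
Assume \A{A2} and \A{A3}. Let $r\in\,]0,1]$, and let $\mu$ be a Borel measure with $M:=\sup_{z\in E}\mu(B_r(z))<+\infty$. Then $\mu$ is a Radon measure satisfying \eqref{eq:U}, and
\begin{equation}\label{eq:far}
\sup_{x\in E}\int_{d(x,y)\geq r}g_t(x,y)^p\,\mu(\d y)=O(t^p)\qquad(t\to0).
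\end{equation}
\end{lem}

\begin{proof}
The measure $\mu$ is locally finite, hence Radon and $\sigma$-finite. By Lemma~\ref{lem:vol}, $v:=\inf_{y\in E}\m(B_r(y))>0$. For $x\in E$ and $R\geq r$, Fubini's theorem gives
\begin{equation}\label{eq:average}
v\,\mu(B_R(x))\leq\int_{B_R(x)}\m(B_r(y))\,\mu(\d y)
\leq\int_{B_{2R}(x)}\mu(B_r(z))\,\m(\d z)\leq M\,V(2R).
\end{equation}
This proves \eqref{eq:U}.

Now let $0<s\leq t<t_0\land(r/4)^{\beta}$ and put $\sigma:=s^{1/\beta}$, so that $4\sigma\leq r\leq1$. Since $\Phi_2$ decreases and $\log2>1/2$,
\[
\Phi_2(a)\leq2\int_{a/2}^{\infty}\Phi_2(u)\frac{\d u}{u}\qquad(a>0).
\]
Take $a=d(x,y)/\sigma$, and note that $u>a/2$ means $y\in B_{2\sigma u}(x)$. Using \eqref{eq:HK} and Fubini's theorem, then \eqref{eq:average}, and then \eqref{eq:V}, we get
\begin{align*}
\int_{d(x,y)\geq r}p_s(x,y)\,\mu(\d y)
&\leq\frac{2}{\sigma^{\nu}}\int_{r/(2\sigma)}^{\infty}\mu(B_{2\sigma u}(x))\,\Phi_2(u)\frac{\d u}{u}\\
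&\leq\frac{2M}{v\sigma^{\nu}}\int_{r/(2\sigma)}^{\infty}V(4\sigma u)\,\Phi_2(u)\frac{\d u}{u}
\leq\frac{2\cdot4^{\nu}M}{v}\int_1^{\infty}V(u)\,\Phi_2(u)\frac{\d u}{u}=:M'.
\end{align*}
The constant $M'$ is finite by \eqref{eq:H} and does not depend on $x$ or $s$. Integration over $s\in\,]0,t]$ yields $\int_{d(x,y)\geq r}g_t(x,y)\,\mu(\d y)\leq M't$. On the same set, $g_t(x,y)\leq C_0r^{-\nu}t$ by \eqref{eq:crude}. So the left-hand side of \eqref{eq:far} is at most $(C_0r^{-\nu})^{p-1}M't^p$.
\end{proof}

\begin{lem}\label{lem:near}
Assume \A{A3} and $\nu\geq\beta$. There is a constant $C\geq1$ such that, for every $t\in\,]0,t_0[$, one can find $\rho_t\in\,]0,e^{-1}]$ with
\begin{equation}\label{eq:near}
C^{-1}G(x,y)\leq g_t(x,y)\leq C\,G(x,y)\qquad\text{whenever }d(x,y)<\rho_t.
\end{equation}
\end{lem}

\begin{proof}
For $x=y$, all three terms are $+\infty$ by \eqref{eq:HK}. For $\rho=d(x,y)>0$, \eqref{eq:HK} and the substitution $u=\rho/s^{1/\beta}$ give $h_1(\rho)\leq g_t(x,y)\leq h_2(\rho)$, where
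\[
h_i(\rho):=\beta\rho^{\beta-\nu}\int_{\rho/t^{1/\beta}}^{\infty}u^{\nu-\beta-1}\Phi_i(u)\,\d u.
\]
These integrals converge by \eqref{eq:H}. For fixed $t$,
\[
\lim_{\rho\to0}\frac{h_i(\rho)}{G(\rho)}=\ell_i:=
\begin{cases}
\beta\int_0^{\infty}u^{\nu-\beta-1}\Phi_i(u)\,\d u,&\nu>\beta,\\[2pt]
\beta\,\Phi_i(0+),&\nu=\beta.
\end{cases}
\]
In the second case we used $\int_a^{\infty}\Phi_i(u)\,\d u/u\sim\Phi_i(0+)\log a^{-1}$ as $a\to0$. The limits $\ell_1,\ell_2$ are positive, finite and independent of $t$. Any $C>1\lor\ell_1^{-1}\lor\ell_2$ therefore has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be a positive Borel measure on $E$.

\smallskip
\noindent(Case I) $\nu\geq\beta$. With $C$ as in Lemma~\ref{lem:near}, we claim that
\begin{equation}\label{eq:key}
C^{-p}L_\mu(0+)\leq N_\mu(0+)\leq C^{p}L_\mu(0+).
\end{equation}
By \eqref{eq:near}, $L_\mu(0+)\leq L_\mu(\rho_t)\leq C^pN_\mu(t)$ for all $t\in\,]0,t_0[$. Letting $t\to0$ gives the first inequality.

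For the second we may assume $L_\mu(0+)<+\infty$. Fix $T\in\,]0,t_0[$, and take any $r\in\,]0,\rho_T]$ with $L_\mu(r)<+\infty$. As $G\geq1$ on $[0,e^{-1}]$, we have $\sup_z\mu(B_r(z))\leq L_\mu(r)$, so Lemma~\ref{lem:far} applies. For $t\leq T$ we use $g_t\leq g_T\leq CG$ on $B_r(x)$ and \eqref{eq:far} outside it, and obtain
\[
N_\mu(t)\leq C^pL_\mu(r)+O(t^p).
\]
Letting first $t\to0$ and then $r\to0$ proves \eqref{eq:key}.

This application of Lemma~\ref{lem:far} also shows that every $\mu$ with $L_\mu(0+)<+\infty$ is Radon and satisfies \eqref{eq:U}. By \eqref{eq:key}, the limits $N_\mu(0+)$ and $L_\mu(0+)$ vanish together and are finite together. Hence $S_K^{\,p}=K_{\nu,\beta}^{\,p}$ and $S_D^{\,p}=D_{\nu,\beta}^{\,p}$.

\smallskip
\noindent(Case II) $\nu<\beta$. By definition, \eqref{eq:U} implies $\mu\in K_{\nu,\beta}^{\,p}=D_{\nu,\beta}^{\,p}$.

If $\mu\in K_{\nu,\beta}^{\,p}$, then Lemma~\ref{lem:far} applies with $r=1$. Using the first bound in \eqref{eq:crude} on $B_1(x)$, we find
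\[
N_\mu(t)\leq\left(\frac{\Phi_2(0)\,t^{1-\nu/\beta}}{1-\nu/\beta}\right)^{p}\sup_{x\in E}\mu(B_1(x))+O(t^p)\longrightarrow0\qquad(t\to0).
\]
So $\mu\in S_K^{\,p}\subset S_D^{\,p}$.

If $\mu\in S_D^{\,p}$, choose $t\in\,]0,t_0[$ with $N_\mu(t)<+\infty$. For $y\in B_1(x)$, \eqref{eq:HK} gives
\[
g_t(x,y)\geq c_2:=\int_0^ts^{-\nu/\beta}\,\Phi_1(s^{-1/\beta})\,\d s>0.
\]
Hence $\sup_x\mu(B_1(x))\leq c_2^{-p}N_\mu(t)<+\infty$, and Lemma~\ref{lem:far} yields \eqref{eq:U}. This closes the circle of implications. Since \eqref{eq:U} does not involve $p$, the last assertion follows as well.
\end{proof}

\begin{rem}\label{rem:A1}
Condition \A{A1} is in fact a consequence of \A{A3}. By Lemma~\ref{lem:vol}, for all $x\in E$ and $t<t_0\land r_1^{\beta}$,
\[
{\bf P}_x(\zeta>t)=\int_Ep_t(x,y)\,\m(\d y)\geq t^{-\nu/\beta}\,\Phi_1(1)\,\m(B_{t^{1/\beta}}(x))\geq c_1\Phi_1(1)>0.
\]
Note also that neither the process nor the symmetry of $p_t$ entered the proof. Theorem~\ref{thm:main} thus holds for any jointly measurable nonnegative kernel satisfying \eqref{eq:CK}, under \A{A2} and \A{A3}.
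\end{rem}

\subsection{Proofs of Theorem~\ref{thm:Ahlfors} and Corollary~\ref{cor:m}}

\begin{proof}[Proof of Theorem~\ref{thm:Ahlfors}]
For $a>0$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\int_{B_r(x)}d(x,y)^{-a}\,\mu(\d y)=r^{-a}\mu(B_r(x))+a\int_0^r\mu(B_s(x))\,s^{-a-1}\,\d s.
\end{equation}

(1) If $\nu<\beta$, apply Lemma~\ref{lem:far} with $r=r_0\land1$. If $\nu\geq\beta$, choose $a\in\,]p(\nu-\beta),\eta[$. Then $G(\rho)^p\leq\rho^{-a}$ for small $\rho$, so \eqref{eq:layer} gives $L_\mu(r)=O(r^{\eta-a})$ as $r\to0$.

(2) Suppose that $\eta\leq a:=p(\nu-\beta)$. Then $\nu>\beta$ and $G(\rho)^p=\rho^{-a}$. By \eqref{eq:layer} with $x=x_0$, we have $L_\mu(r)\geq aC_1\int_0^rs^{\eta-a-1}\,\d s=+\infty$ for all small $r$. Hence $\mu\notin D_{\nu,\beta}^{\,p}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:m}]
By Lemma~\ref{lem:vol} and \eqref{eq:V}, $c_1r^{\nu}\leq\m(B_r(x))\leq V(1)r^{\nu}$ for all $x\in E$ and $r\leq r_1\land1$. Apply Theorem~\ref{thm:Ahlfors} with $\eta=\nu$, together with Theorem~\ref{thm:main}.
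\end{proof}

\section{Example}\label{sec:ex}

Applications to stable processes, manifolds and fractals can be found in \cite[Section~6]{KM}. We record one example, which includes the classical case and illustrates Remark~\ref{rem:A1}.

\begin{ex}[Brownian motion with constant drift]
Let $\m$ be the Lebesgue measure on $E=\R^n$, let $b\in\R^n$, and put
\[
p_t(x,y):=(2\pi t)^{-n/2}\exp\left(-\frac{|y-x-tb|^2}{2t}\right).
\]
This kernel satisfies \eqref{eq:CK}, and it is not symmetric unless $b=0$. Since $\frac12|z|^2-t^2|b|^2\leq|z-tb|^2\leq2|z|^2+2t^2|b|^2$, conditions \A{A2} and \A{A3} hold with $\nu=n$, $\beta=2$, $t_0=1$, $V(r)=\m(B_1(0))\,r^n$ and
\[
\Phi_1(u)=(2\pi)^{-n/2}e^{-|b|^2-u^2},\qquad\Phi_2(u)=(2\pi)^{-n/2}e^{|b|^2/2-u^2/4}.
\]
Hence $S_K^{\,p}=K_n^{\,p}$ for every $b$. For $b=0$ this gives Theorem~\ref{thm:AS}.
\end{ex}

\end{document}
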